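\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Discrete sampling for the cubic Schr\"odinger equation]{The sharp density for discrete sampling of the cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how dense two discrete sets must be for the values on them, at times $0$ and $1$, to determine a Schwartz solution of the one-dimensional cubic nonlinear Schr\"odinger equation, focusing or defocusing. The sets $\pm n^\alpha$ and $\pm n^\beta$ never suffice, although for small exponents they determine all free solutions and the zero solution of the nonlinear equation. The sets $\pm\log(1+n)^\alpha$ and $\pm\log(1+n)^\beta$ suffice if and only if $\alpha+\beta\le1$.

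Our main contribution is the construction of two different solutions with the same samples. Using inverse scattering, we associate a pair of solutions to a single free wave, which controls the decay of their difference. We then cancel all the samples of the difference with high-frequency spikes and a fixed point argument.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a wave is recorded twice, each time on a discrete grid. The first thing to ask of such a measurement is whether it identifies the wave. We answer this question for the cubic nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\partial_tu=i(\partial_x^2u+2\kappa|u|^2u)\quad\text{in }\R\times[0,1],\qquad\kappa=\pm1.
\end{equation}
Any other nonzero real coefficient reduces to these two by scaling the amplitude. We call a pair $(\Lambda_0,\Lambda_1)$ of subsets of $\R$ \emph{determining} if any two solutions $u,v\in C([0,1]:\cS(\R))$ of \eqref{NLS} with
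\begin{equation}\label{samples}
u(\cdot,0)=v(\cdot,0)\ \text{ on }\Lambda_0,\qquad u(\cdot,1)=v(\cdot,1)\ \text{ on }\Lambda_1
\end{equation}
are equal.

For the free equation one may take $v=0$, and the problem becomes that of recovering a function from samples of itself and of its Fourier transform. Radchenko and Viazovska \cite{RV} discovered that discrete sets can do this. Ramos and Sousa \cite{RS} treated the pairs $(\pm n^\alpha,\pm n^\beta)$ in part of the triangle $\alpha+\beta<1$. Kulikov, Nazarov and Sodin \cite{KNS} found sharp gap conditions, which give uniqueness in the whole triangle and non-uniqueness for $\alpha+\beta>1$. See \cite{Lysen} for critical pairs.

For a nonlinear equation, the case $v=0$ and the general case are different problems. In the case $v=0$, Kehle and Ramos \cite[Theorem 2]{KR} proved uniqueness for the sets $\pm\log(1+n)^\alpha$ with $\alpha<1$. Jensen, Pilod and Ramos \cite{JPR} recently reached powers of integers: a solution with data in $H^1\cap L^2(x^2dx)$ that vanishes on $(\pm n^\alpha,\pm n^\beta)$ is zero, provided that $0<\alpha,\beta<1$ and $\frac\alpha{1-\alpha}+\frac\beta{1-\beta}<1$.

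The classical two-time uniqueness theorems, which assume agreement on half-lines \cite{KPV} or fast decay \cite{EKPV10,EKPV11}, hold for arbitrary pairs of solutions. On discrete sets, the only result for pairs that we know of is \cite[Corollary 1]{KR}, which needs the very dense sets $\pm\log(1+n)^\alpha$ with $\alpha<\frac12$. In view of \cite{KNS,JPR}, one might expect powers of integers to suffice here too. This is false for all exponents.

\begin{theorem}\label{thm:powers}
Let $\kappa=\pm1$ and $\alpha,\beta>0$. There are solutions $u,v\in C([0,1]:\cS(\R))$ of \eqref{NLS}, with different $L^2$ norms, such that
\[
u(\pm n^\alpha,0)=v(\pm n^\alpha,0),\qquad u(\pm n^\beta,1)=v(\pm n^\beta,1)\qquad\text{for all integers }n\ge0.
\]
\end{theorem}

The triangle of exponents reappears when $n$ is replaced by its logarithm. In particular, the exponent $\frac12$ of Kehle and Ramos is optimal.

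\begin{theorem}\label{thm:logs}
Let $\kappa=\pm1$ and $\alpha,\beta,c_0,c_1>0$. The pair
$\big(\pm c_0\log(1+n)^\alpha,\ \pm c_1\log(1+n)^\beta\big)$
is determining for \eqref{NLS} if and only if $\alpha+\beta\le1$.
\end{theorem}

Both results come from the following criterion in terms of gaps.

\begin{theorem}\label{thm:main}
Let $\kappa=\pm1$, and let $p_0,p_1>1$ satisfy $\frac1{p_0}+\frac1{p_1}=1$. For $t=0,1$, let $\Lambda_t=(\lambda_{t,j})_{j\in\mathbb Z}$ be strictly increasing, with $\lambda_{t,j}\to\pm\infty$ as $j\to\pm\infty$, and set
\[
D_{t,j}=(1+|\lambda_{t,j}|)^{-p_t}\log^+\frac1{\lambda_{t,j+1}-\lambda_{t,j}}.
\]
\begin{itemize}
\item[(i)] If $\liminf_{|j|\to\infty}D_{t,j}>0$ for $t=0,1$, then $(\Lambda_0,\Lambda_1)$ is determining.
\item[(ii)] If $\lim_{|j|\to\infty}D_{t,j}=0$ for $t=0,1$, then there are solutions $u,v\in C([0,1]:\cS(\R))$ of \eqref{NLS} that satisfy \eqref{samples} and have different $L^2$ norms.
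\end{itemize}
\end{theorem}

Powers of integers satisfy the hypothesis of (ii) with $p_0=p_1=2$, which gives Theorem \ref{thm:powers}. For the set $\pm c_0\log(1+n)^\alpha$, the logarithm of the inverse gap at $x$ is asymptotic to $(|x|/c_0)^{1/\alpha}$. If $\alpha+\beta\le1$, we apply (i) with $p_0=1/\alpha$. If $\alpha+\beta>1$, we apply (ii) with conjugate exponents such that $1/p_0<\alpha$ and $1/p_1<\beta$. This gives Theorem \ref{thm:logs}.

\begin{remark}
Part (i) is a short consequence of known uncertainty principles, along the lines of \cite{KR}. The substance of the paper is part (ii). Its proof uses the integrability of \eqref{NLS}, and we make no claim for other nonlinearities or for more than two times. The solutions in (ii) cannot be bounded independently of the sets; see Remark \ref{rem:bounded}.
\end{remark}

\subsection*{Strategy of the proof}
The mechanism behind (ii) is known in optics as cross-phase modulation \cite{Agrawal}. A wave of large frequency $\xi$ that crosses a background of mass $m$ acquires a phase proportional to $m/\xi$. If the same fast wave is sent across two backgrounds of different mass, their difference therefore gains a high-frequency component that did not come in from infinity. This has no linear counterpart, and we use it to correct the samples. Nonlinear phase shifts are also the source of the ill-posedness results of \cite{CCT}.

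To reach the sharp density, we need the difference $w=u-v$ to decay like $e^{-c|x|^{p_t}}$ at the times $t=0,1$, while the two solutions contain arbitrarily fast waves. We achieve this by an explicit construction. From a single function $f$ we produce two even solutions whose reflection coefficients differ by $Gf$, with $G$ bounded and holomorphic in the upper half-plane. As a consequence, $w$ inherits the decay at $+\infty$ of the free wave with Fourier transform $f$.

Next we add to $f$ one spike for each sampling point. Each spike is averaged over $J$ frequency scales, as in the usual proof that $H^{1/2}\not\subset L^\infty$. For large $J$, the spikes barely change the reflection coefficients in $L^\infty$, yet each has an effect of order one on its own sample. We compute this effect in the limit $J\to\infty$, and Schauder's theorem provides amplitudes for which all the samples of $w$ vanish.

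For (i) we use the following consequence of the Hardy and Morgan principles of Escauriaza, Kenig, Ponce and Vega. The case $p_0=2$ is in \cite{EKPV10}, the case $p_0<2$ is in \cite{EKPV11}, and the remaining one follows by reversing time.

\begin{theorem}[\cite{EKPV10,EKPV11}]\label{thm:EKPV}
Let $w\in C([0,1]:L^2(\R))$ solve $\partial_tw=i(\partial_x^2w+Vw)$, where $V$ is bounded and complex-valued, and $\int_0^1\sup_{|x|>R}|V|\,dt\to0$ as $R\to\infty$. Let $p_0,p_1>1$ be conjugate exponents. If $e^{k|x|^{p_t}}w(\cdot,t)\in L^2$ for $t=0,1$ and all $k>0$, then $w\equiv0$.
\end{theorem}

Section \ref{sec:prelim} collects the facts we need on inverse scattering and on the Cauchy integral. Section \ref{sec:pairs} constructs the pairs of solutions. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:uniq} and \ref{sec:nonuniq}.

\subsection*{Notation}
We write $\jp z=1+|z|$ and $f^\sharp(\xi)=f(-\xi)$, and $\Cp$ is the upper half-plane. For $y=(x,t)$ we set
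\[
e_y(\xi)=e^{i(x\xi-t\xi^2)},\qquad \cE f(y)=\frac1{2\pi}\int_\R fe_y\,d\xi,\qquad
\cT_f(y)=\sum_{j=0}^2\int_x^\infty|\partial_x^j\cE f(s,t)|\,ds.
\]
Thus $\cE f$ is a free wave and $\cT_f$ measures its right tail. The Cauchy integral is $\cC g(z)=\frac1{2\pi i}\int\frac{g(\eta)}{\eta-z}\,d\eta$, with boundary values $\cC_\pm g$. Recall that $\cC_+-\cC_-=I$, that $\overline{\cC_+g}=-\cC_-\bar g$, and that $\pm\cC_\pm$ are the orthogonal projections of $L^2$ onto the Hardy spaces $H^2_\pm$. Positive constants $c,C$ may vary between occurrences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inverse scattering}
Let $r\in\cS$ with $\|r\|_\infty<1$. Fix $y=(x,t)$ and put $\rho=re_y$. There is a unique matrix function $M(z;y)$, holomorphic off $\R$ and tending to $I$ at infinity, with
\begin{equation}\label{RHP}
M_+=M_-\begin{pmatrix}1+\kappa|\rho|^2&\kappa\bar\rho\\ \rho&1\end{pmatrix}\quad\text{on }\R.
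\end{equation}
The entries $A=(M_+)_{22}$ and $B=(M_-)_{21}$ satisfy
\begin{equation}\label{AB}
A=1+\kappa\,\cC_+(\bar\rho B),\qquad B=\cC_-(\rho A),
\end{equation}
and this system is solved for $(A-1,B)$ in $L^2$ by a Neumann series. Taking difference quotients in $\xi$ shows that all derivatives of $A$ and $B$ are in $L^2$. Hence $\rho A,\bar\rho B\in\cS$. In particular, for fixed $y$, the functions $A$ and $\bar B$ are bounded and holomorphic in $\Cp$, and $|A-1|+|B|=O(\jp\xi^{-1})$. Define
\[
u[r](y)=-i\lim_{z\to\infty}zM_{21}(z;y)=\frac1{2\pi}\int\rho A\,d\xi.
\]
We use the following classical fact, which is the inverse scattering transform in the absence of discrete spectrum.

\begin{theorem}[\cite{BC84,BC85}, {\cite[Part I, Chapters I--II]{FT}}]\label{thm:IST}
The function $u[r]$ belongs to $C(\R:\cS(\R))$, solves \eqref{NLS}, and satisfies
$\|u[r](\cdot,t)\|_{L^2}^2=\frac\kappa{2\pi}\int\log(1+\kappa|r|^2)\,d\xi$.
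\end{theorem}

To compare conventions, note that for $\kappa=-1$ the function $u[r](-x,t)$ is the solution with reflection coefficient $r^\sharp$ in \cite[(1.4)--(1.8)]{DZ}.

\begin{lemma}\label{lem:even}
Let $b\in\cS$ be even with $\|b\|_\infty<\frac12$. Put $a=\exp\cC_+\log(1-\kappa|b|^2)$ and $r=b/a$. Then $u[r]$ is even in $x$.
\end{lemma}

\begin{proof}
We have $|a|^2=1-\kappa|b|^2=(1+\kappa|r|^2)^{-1}$ and $a^\sharp=\bar a$. The function $\Delta=\exp\cC\log(1+\kappa|r|^2)$ has boundary values $\Delta_+=1/a$ and $\Delta_-=\bar a$. With $\sigma_3=\operatorname{diag}(1,-1)$, the matrix $\widetilde M=M\Delta^{-\sigma_3}$ therefore has the jump
\[
\begin{pmatrix}1&\kappa\overline{\tilde\rho}\\ \tilde\rho&1+\kappa|\tilde\rho|^2\end{pmatrix},\qquad \tilde\rho=\frac b{\bar a}\,e_{(x,t)}.
\]
Since $\tilde\rho^\sharp=re_{(-x,t)}$, the matrix $\sigma_3\widetilde M(-z)\sigma_3$ solves \eqref{RHP} at the point $(-x,t)$. The lemma follows by comparing the $(2,1)$ entries at infinity.
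\end{proof}

The next identity is a form of the classical expansions in products of Jost solutions \cite{CD,Kaup}.

\begin{lemma}\label{lem:diff}
Let $(A_k,B_k)$ solve \eqref{AB} with $\rho_k=r_ke_y$, $k=1,2$, and let $d=\rho_1-\rho_2$. Then
\begin{equation}\label{diff}
u[r_1](y)-u[r_2](y)=\frac1{2\pi}\int\big(dA_1A_2-\kappa\bar dB_1B_2\big)\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
The product of two functions in the same Hardy space has integral zero. Thus, by \eqref{AB},
\[
\int\rho_1A_1(A_2-1)=-\int B_1(A_2-1)=-\kappa\int\bar\rho_2B_1B_2.
\]
So $2\pi u[r_1](y)=\int(\rho_1A_1A_2+\kappa\bar\rho_2B_1B_2)$. Exchange the indices and subtract.
\end{proof}

We will combine \eqref{diff} with the causality that underlies the Marchenko equation. If $\Phi$ is bounded and holomorphic in $\Cp$ and $g\in\cS$, then
\begin{equation}\label{causal}
\Big|\int ge_y\Phi\,d\xi\Big|\le C\,\cT_g(y)\int\frac{|\Phi|}{\jp\xi^2}\,d\xi.
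\end{equation}
Indeed, $(\xi+i)^2ge_y=-\int(1-\partial_x)^2\cE g(x+s,t)e^{-is\xi}\,ds$, and $\int\Phi(\xi)(\xi+i)^{-2}e^{-is\xi}d\xi$ vanishes for $s<0$.

\subsection{Dyadic estimates}
Let $I_0=[-1,1]$ and $I_l=\{2^{l-1}<|\xi|\le2^l\}$ for $l\ge1$. Set
\[
[g]_l=\Big(2^{-l}\int_{I_l}|g|^2\Big)^{1/2},\quad \|g\|_X=\sup_l[g]_l,\quad \|g\|_Y=\sum_l\|g\|_{L^\infty(I_l)},\quad \|g\|_Z=\sum_l[g]_l.
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\|gF\|_Z\le\|g\|_Y\|F\|_X,\qquad \int\frac{|gFH|}{\jp\xi}\,d\xi\le C\|g\|_Y\|F\|_X\|H\|_X.
\end{equation}
We also write $\cP g(\xi)=\frac1{2\pi i}\int_{|\eta|>|\xi|}g(\eta)\,\frac{d\eta}\eta$.

\begin{lemma}\label{lem:cauchy}
For $g\in L^2$,
\begin{equation}\label{cauchy1}
[\cC_\pm g]_l\le C_1\sum_j\min(1,2^{j-l})[g]_j,\qquad\text{and so}\qquad\|\cC_\pm g\|_X\le C_1\|g\|_Z.
\end{equation}
If moreover $g=0$ on $I_0$, then
\begin{equation}\label{cauchy2}
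\|\cC_\pm g-\cP g\|_X\le C\|g\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j=g\mathbf 1_{I_j}$, so that $\|g_j\|_{L^1}\le C2^j[g]_j$, and let $\xi\in I_l$. For $|j-l|\le1$ we use the $L^2$ bound on $\cC_\pm$ and, in \eqref{cauchy2}, the bound $|\cP g_j|\le C[g]_j$. For $j\le l-2$ the kernel $(\eta-\xi)^{-1}$ is $O(2^{-l})$, and $\cP g_j(\xi)=0$. For $j\ge l+2$ the kernel is $\eta^{-1}+O(2^{l-2j})$. This gives \eqref{cauchy1}, and also $[\cC_\pm g_j-\cP g_j]_l\le C2^{-|j-l|}[g]_j$ for $j\ge1$, which implies \eqref{cauchy2}.
\end{proof}

We take $C_1\ge1$ and fix $\varepsilon_0=1/(32C_1)$ for the rest of the paper.

\begin{lemma}\label{lem:stab}
Let $\rho\in\cS$ with $\|\rho\|_\infty\le2\varepsilon_0$. For all $F,H\in X$,
\[
\|F\|_X+\|H\|_X\le4e^{4C_1\|\rho\|_Y}\big(\|F-\kappa\,\cC_+(\bar\rho H)\|_X+\|H-\cC_-(\rho F)\|_X\big).
\]
In particular, $\|A\|_X+\|B\|_X\le Ce^{4C_1\|r\|_Y}$ uniformly in $y$ when $\|r\|_\infty\le2\varepsilon_0$.
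\end{lemma}

\begin{proof}
Let $Q$ be the expression in parentheses, $s_l=[F]_l+[H]_l$ and $m_j=\|\rho\|_{L^\infty(I_j)}$. By \eqref{cauchy1},
\[
s_l\le Q+C_1\sum_{j>l}m_js_j+\frac1{16}\sum_{j\le l}2^{j-l}s_j.
\]
The weights $\varpi_l=\exp(4C_1\sum_{j>l}m_j)$ satisfy $4C_1m_j\varpi_j\le\varpi_{j-1}-\varpi_j$, and $\varpi_j\le(3/2)^{l-j}\varpi_l$ for $j\le l$. Hence $S=\sup_ls_l/\varpi_l$ satisfies $S\le Q+S/4+S/4$, that is, $S\le2Q$.
\end{proof}

\subsection{Free waves with fast decay}
Let $\mathcal G$ be the space of $f\in\cS$ such that, for some $c,C>0$,
\begin{equation}\label{GS}
|\partial_x^j\cE f(x,t)|\le Ce^{-c|x|^{p_t}},\qquad t\in\{0,1\},\quad0\le j\le2.
\end{equation}
This space is dense in $\cS$. Indeed, since $p_0$ and $p_1$ are conjugate, there is a function $\phi\ne0$ such that $\phi$ and $\widehat\phi$ decay, with their derivatives, like $e^{-c|x|^{p_0}}$ and $e^{-c|\xi|^{p_1}}$ respectively \cite[Chapter IV]{GS}. Its translates and modulations have the same property. They span a dense subspace of $\cS$, because the short-time Fourier transform is injective on $\cS'$. Finally, the free wave with datum $e^{-ix^2/4}\phi$ is at time $1$ a multiple of $e^{ix^2/4}\int\phi(s)e^{-isx/2}ds$.

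\section{From one free wave to a pair of solutions}\label{sec:pairs}

\subsection{The construction}
For $f\in\cS$ let
\[
E_f=2i\kappa\,\cC\big(\Im(f\overline{f^\sharp})\big)\quad\text{in }\overline{\Cp}.
\]
The density is real and odd. Hence $\Im E_f=\kappa\Im(f\overline{f^\sharp})$ on $\R$, $E_f(-\bar z)=\overline{E_f(z)}$, and $E_f(z)=\text{const}\cdot z^{-2}+O(|z|^{-3})$.

We call $f$ \emph{admissible} if it comes with a function $\ell$, holomorphic in $\Cp$ and continuous in $\overline{\Cp}$, with the following three properties.
\begin{itemize}
\item[(a)] $4\sinh^2(\ell/2)=E_f$, $\ \sup|\ell|<1$, and $\ell(-\bar z)=\overline{\ell(z)}$.
\item[(b)] For some $c>0$, $|\ell(z)|\ge c\jp z^{-1}$ in $\overline{\Cp}$ and $|\Im\ell(\xi)|\ge c|\xi|\jp\xi^{-2}$ on $\R$.
\item[(c)] With $\tau=e^{\ell/2}$, the following functions on $\R$ satisfy $\|b_k\|_\infty<\varepsilon_0$:
\begin{equation}\label{bk}
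b_1=\frac{\tau f^\sharp-\bar\tau f}{2i\sin\Im\ell},\qquad b_2=\frac{\tau^{-1}f^\sharp-\bar\tau^{-1}f}{2i\sin\Im\ell}.
\end{equation}
\end{itemize}
By (a) and (b), there is a real number $\mu_f\ne0$ such that
\begin{equation}\label{mu}
\ell(z)=i\mu_f/z+O(|z|^{-2}).
\end{equation}
The formula $\ell'=E_f'/(2\sinh\ell)$ shows that $\ell$ is smooth on $\R$, with derivatives of polynomial growth. Since $\tau^\sharp=\bar\tau$, the numerators in \eqref{bk} are odd Schwartz functions. The denominator is odd, and $|\xi^{-1}\sin\Im\ell|\ge c\jp\xi^{-2}$. So $b_1$ and $b_2$ are even Schwartz functions. We set
\[
a_k=\exp\cC\log(1-\kappa|b_k|^2)\ \text{ in }\overline{\Cp},\qquad r_k=b_k/a_k,\qquad w_f=u[r_1]-u[r_2].
\]
Here $\|r_k\|_\infty\le2\varepsilon_0$, and $\frac12\le|a_k|\le2$ in $\overline{\Cp}$.

\begin{proposition}\label{prop:pair}
Let $f$ be admissible. The solutions $u[r_1]$ and $u[r_2]$ are even in $x$ and have different $L^2$ norms. Moreover
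\[
r_1-r_2=Gf,\qquad G=(a_1a_2)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Evenness is Lemma \ref{lem:even}. For $\xi\neq0$, the formulas \eqref{bk} are equivalent to
\begin{equation}\label{linear}
f=\tau^{-1}b_1-\tau b_2,\qquad f^\sharp=\bar\tau^{-1}b_1-\bar\tau b_2.
\end{equation}
These give $f\overline{f^\sharp}=e^{-\ell}|b_1|^2+e^\ell|b_2|^2-2\Re(b_1\bar b_2)$, and therefore
\begin{equation}\label{key}
\Im\big(4\sinh^2(\ell/2)\big)-\kappa\Im(f\overline{f^\sharp})=\Im(e^\ell)\Big((1-\kappa|b_2|^2)-e^{-2\Re\ell}(1-\kappa|b_1|^2)\Big).
\end{equation}
The left side vanishes by (a), and $\Im(e^\ell)\ne0$ for $\xi\ne0$. Hence $\Re\ell=\log|a_1/a_2|$ on $\R$. Both $\ell$ and $\log a_1-\log a_2$ are holomorphic and vanish at infinity, so they are equal. It follows that $r_1-r_2=G(\tau^{-1}b_1-\tau b_2)=Gf$. Finally, \eqref{mu} gives $\mu_f=\frac1{2\pi}\int\log|a_1/a_2|^2$. By Theorem \ref{thm:IST}, the squares of the two $L^2$ norms differ by $-\kappa\mu_f\ne0$.
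\end{proof}

For an admissible $f$ and a point $y$, the functions $\Phi=GA_1A_2$ and $\Psi=G\bar B_1\bar B_2$ are bounded and holomorphic in $\Cp$. Consider the real-linear functional
\[
\cL_y(g)=\frac1{2\pi}\int ge_y\Phi\,d\xi-\frac\kappa{2\pi}\overline{\int ge_y\Psi\,d\xi}.
\]
By \eqref{diff}, \eqref{causal}, \eqref{holder} and Lemma \ref{lem:stab},
\begin{equation}\label{tail}
w_f(y)=\cL_y(f),\qquad|\cL_y(g)|\le Ce^{C(\|r_1\|_Y+\|r_2\|_Y)}\,\cT_g(y).
\end{equation}
We will also need the real quantity
\[
\nu_f(y)=\frac\kappa{2\pi}\Re\int Gfe_y\,(A_1\bar B_2+\bar B_1A_2)\,d\xi.
\]

\subsection{Perturbation of admissible functions}

\begin{lemma}\label{lem:pert}
Let $f^\circ$ be admissible, with associated functions $\ell^\circ,b_k^\circ$, and let $\mu=\mu_{f^\circ}$. Let $f=f^\circ+h$ with $h\in\cS$, and put
\[
\mathfrak d=\sup_{\Cp}\jp z^2|E_f-E_{f^\circ}|+\|E_f-E_{f^\circ}\|_{C^1(I_0)}+\|h\|_{C^1(I_0)}+\|\xi h\|_\infty.
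\]
If $\mathfrak d$ is small enough, then $f$ is admissible and
\begin{equation}\label{pert}
\Big|b_k-b_k^\circ-\frac{i\xi}{2\mu}(h-h^\sharp)\Big|\le C\mathfrak d\,\big(\jp\xi^{-1}+|\xi h|+|\xi h^\sharp|\big),\qquad k=1,2.
\end{equation}
The threshold and the constant depend only on $f^\circ$. On this neighborhood of $f^\circ$ in $\cS$, the number $\mu_f$ and the functions $w_f,\nu_f\in L^\infty(\R^2)$ depend continuously on $f$.
\end{lemma}

\begin{proof}
By (b), $E_f/E_{f^\circ}=1+O(\mathfrak d)$ in $\overline{\Cp}$. Using principal branches, define $\ell$ by
\[
\sinh(\ell/2)=\sinh(\ell^\circ/2)\sqrt{E_f/E_{f^\circ}}.
\]
Then $|\ell-\ell^\circ|\le C\mathfrak d\jp z^{-1}$ and $\|\ell-\ell^\circ\|_{C^1(I_0)}\le C\mathfrak d$, and (a) holds. The imaginary parts are odd, so $\Im\ell=(1+O(\mathfrak d))\Im\ell^\circ$ on $\R$, and (b) holds.

On $I_0$, the numerators and the denominator in \eqref{bk} vanish at $0$ and change by $O(\mathfrak d)$ in $C^1$. Hence $b_k-b_k^\circ=O(\mathfrak d)$ there. For $|\xi|\ge1$, the four quotients of $\tau^{\pm1}$ and $\bar\tau^{\pm1}$ by $2i\sin\Im\ell$ change by $O(\mathfrak d|\xi|)$. By \eqref{mu} they equal $\frac\xi{2i\mu}+O(1+\mathfrak d|\xi|)$. This proves \eqref{pert}, and (c) follows.

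The function $E_f$ and its derivatives depend continuously on $f\in\cS$, uniformly on $\R$, and the lower bounds in (b) are uniform on the neighborhood. The formulas above therefore show that $\mu_f$ and $b_k,r_k\in\cS$ are continuous in $f$. By the Neumann series, so are $A_k-1,B_k\in L^2$, uniformly in $y$. This gives the last assertion.
\end{proof}

\subsection{The background pair}

\begin{proposition}\label{prop:base}
There is an admissible $f^\circ\in\mathcal G$ such that, with $\mu=\mu_{f^\circ}$,
\begin{equation}\label{base}
|w_{f^\circ}(x,t)|\le\frac{|\mu|}{10},\qquad\frac{\nu_{f^\circ}(x,t)}\mu\le\frac23\qquad\text{for }x\ge0,\ t\in\{0,1\}.
\end{equation}
\end{proposition}

\begin{proof}
For small $\varepsilon>0$ and large $T$, let
\[
\ell=-\kappa\varepsilon^2\,\cC(e^{-\xi^2}),\qquad b=e^{-iT\xi^2}\Big(\kappa\big(1-\exp(-\kappa\varepsilon^2e^{-\xi^2})\big)\Big)^{1/2},\qquad f=e^{-\ell/2}b.
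\]
The function $b$ is even and Schwartz, and $1-\kappa|b|^2=e^{2\Re\ell}$. The pair $(b_1,b_2)=(b,0)$ solves \eqref{linear} and makes the right side of \eqref{key} vanish. Thus $4\sinh^2(\ell/2)-E_f$ is real on $\R$. It is holomorphic and vanishes at infinity, so it is zero.

The function $\cC(e^{-\xi^2})$ has positive real part in $\overline{\Cp}$ and is asymptotic to $i/(2\sqrt\pi z)$. Its imaginary part on $\R$ is $\pi^{-1/2}e^{-\xi^2}\int_0^\xi e^{s^2}ds$. So $f$ is admissible for small $\varepsilon$, and $\mu_f=-\kappa\varepsilon^2/(2\sqrt\pi)$.

The following estimates are uniform in $T$ and $y$. We have $r_2=0$, and $r_1=b+O(\varepsilon^3)$ in $L^1\cap L^2$. By the Neumann series, $A_1-1=O(\varepsilon^2)$ and $B_1=\cC_-(be_y)+O(\varepsilon^3)$ in $L^2$. Hence
\[
w_f(y)=\cE b(y)+O(\varepsilon^3),\qquad\nu_f(y)=-\kappa\int_x^\infty|\cE b(s,t)|^2ds+O(\varepsilon^4).
\]
The wave $\cE b$ is even in $x$, and its squared $L^2$ norm is $|\mu_f|+O(\varepsilon^4)$. Therefore $\nu_f/\mu_f\le\frac12+O(\varepsilon^2)$ for $x\ge0$. The free dispersive estimate gives $\cE b=O(T^{-1/2})$ at $t=0,1$. Taking $\varepsilon$ small and then $T$ large, we obtain \eqref{base} for $f$, with $\frac1{20}$ and $\frac35$ in place of $\frac1{10}$ and $\frac23$. By Lemma \ref{lem:pert}, any $f^\circ\in\mathcal G$ close enough to $f$ in $\cS$ has the required properties.
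\end{proof}

\section{Proof of the uniqueness result}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $w=u-v$, $t\in\{0,1\}$ and $k\ge1$. By hypothesis there is $c>0$, independent of $k$, such that for large $|x|$ at least $k$ points of $\Lambda_t$ lie within distance $ke^{-c|x|^{p_t}}$ of $x$. Apply the remainder formula of Lagrange interpolation to the real and imaginary parts of $w(\cdot,t)$. It gives $|w(x,t)|\le C_ke^{-kc|x|^{p_t}}$.

Put $V=2\kappa(|u|^2u-|v|^2v)/w$ where $w\ne0$, and $V=0$ elsewhere. Then $\partial_tw=i(\partial_x^2w+Vw)$ and $|V|\le C(|u|^2+|v|^2)$. Theorem \ref{thm:EKPV} gives $w\equiv0$.
\end{proof}

\begin{remark}\label{rem:bounded}
Much sparser sets suffice if they may depend on a bound for the solutions. Suppose that the data of $u$ and $v$ have norm at most $R$ in $H^1\cap L^2(x^2dx)$. These norms then stay bounded on $[0,1]$. The vector field $\Gamma=x+2it\partial_x$ commutes with the free equation, and (see \cite{HNT,JPR})
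\[
\Gamma(|u|^2u)=2|u|^2\Gamma u-u^2\overline{\Gamma u},\qquad\|w\|_\infty^2\le Ct^{-1}\|w\|_2\|\Gamma w\|_2.
\]
Gr\"onwall's inequality gives $\|\Gamma w(1)\|_2\le C_R\|\jp xw(0)\|_2$. Together with the time-reversed estimate, this yields
\[
\textstyle\sum_{t=0,1}\|\partial_xw(t)\|_2\le C_R\sum_{t=0,1}\|\jp xw(t)\|_2.
\]
Suppose that every gap $I$ of $\Lambda_0$ and $\Lambda_1$ satisfies $|I|\sup_I\jp x\le\frac1{2C_R}$. The Poincar\'e inequality on each gap, used as in \cite[Section 4]{KNS}, then shows that \eqref{samples} forces $w=0$. For $\alpha,\beta<\frac12$ this gap condition is met by adding finitely many points to $\pm n^\alpha$ and $\pm n^\beta$. By Theorem \ref{thm:main} (ii), no finite addition works for all $R$.
\end{remark}

\section{Proof of the non-uniqueness result}\label{sec:nonuniq}

We now assume the hypothesis of Theorem \ref{thm:main} (ii). We fix $f^\circ$ and $\mu$ as in Proposition \ref{prop:base}, and mark all objects attached to $f^\circ$ with the superscript $\circ$. We first define the spikes and show that adding them preserves admissibility. We then estimate the samples of $w_f$, first at distant nodes and then at each fixed node.

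\subsection{The spikes}
Our solutions are even, so we begin by folding the sets. By hypothesis, $\Lambda_t\cap[-R,R]$ has at most $e^{o(R^{p_t})}$ points, at mutual distances at least $e^{-o(R^{p_t})}$. For almost every $x_*$ there is $c>0$ such that
\[
|\lambda_{t,j}+\lambda_{t,k}-2x_*|\ge c\jp j^{-2}\jp k^{-2}\qquad\text{for all }t,j,k,
\]
because for a given $c$ the exceptional set has measure $O(c)$. Fix such an $x_*$. The sets
\[
\Lambda_t'=\{|\lambda-x_*|:\lambda\in\Lambda_t\}\subset(0,\infty)
\]
then satisfy the same counting and separation bounds as $\Lambda_t$.

Enumerate the points $(x,t)$ with $t\in\{0,1\}$ and $x\in\Lambda'_t$ as $y_n=(x_n,t_n)$, $n\ge1$. By Proposition \ref{prop:pair} and translation invariance, it suffices to find an admissible $f$ with
\begin{equation}\label{goal}
w_f(y_n)=0\qquad\text{for all }n.
\end{equation}

Write $\Xi_n=x_n^{p_{t_n}}$. Let $k_n$ be the rank of $x_n$ in $\Lambda'_{t_n}$, and $d_n$ its distance to the rest of that set. The numbers $R_n=4+x_n+k_n^2+d_n^{-1}$ satisfy
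\[
\sum_nR_n^{-1}<\infty,\qquad\log R_n=o(\Xi_n).
\]

For $t=0,1$, choose $\tilde g_t\in\mathcal G$ with $\cE\tilde g_t(0,t)=1$, and put $g_t=\frac1{2\pi}e^{-it\xi^2}\tilde g_t$. Then $\int g_t=1$. Let $c_*\le1$ be an exponent for which $f^\circ,\tilde g_0,\tilde g_1$ satisfy \eqref{GS}. Put $\bar p=\max(p_0,p_1)$ and $\theta=2^{-\bar p-1}c_*$. Then
\begin{equation}\label{basetail}
\cT_{f^\circ}(y_n)\le Ce^{-2\theta\Xi_n}.
\end{equation}
By \eqref{tail}, \eqref{base} and \eqref{basetail}, we can fix $L$ so large that the numbers $\delta_n=\min(|\mu|,Le^{-\theta\Xi_n})$ satisfy
\begin{equation}\label{delta}
|w^\circ(y_n)|\le\delta_n/10.
\end{equation}
Note that $\sum_n\delta_nR_n^K<\infty$ for every $K$.

Let $\chi\ge0$ be a function of Gevrey order $3/2$, compactly supported in $(1,2)$, with $\int\chi=1$. Then $\int\chi(\eta)e^{ix\eta}d\eta$ and its first two derivatives are $O(e^{-\sqrt{|x|}})$. Let $J\ge5\bar p$ be a large integer and $\mathcal N_n=\{R_n^j:J<j\le2J\}$. Define
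\[
\omega_n(\xi)=\frac1J\sum_{N\in\mathcal N_n}\frac1N\chi\Big(\frac{(2t_n-1)\xi}N\Big),\qquad\phi_n=2\pi\,\overline{e_{y_n}}\,(\omega_n*g_{t_n}).
\]
Thus $\omega_n$ is a probability density. The sign $2t_n-1$ is chosen so that the wave $\cE\phi_n$, which peaks at $y_n$, lies far to the left at the other time. We look for $f$ in the form
\[
f=f^\circ+h,\qquad h=\sum_n\zeta_n\phi_n,\qquad\zeta\in\mathcal K=\{(\zeta_n):\zeta_n\in\mathbb C,\ |\zeta_n|\le\delta_n\}.
\]
The set $\mathcal K$ is compact and convex in $\ell^1$. For fixed $J$, each Schwartz seminorm of $\phi_n$ is bounded by a constant times a power of $R_n$. So $\zeta\mapsto h$ is continuous from $\mathcal K$ to $\cS$.

\emph{From now on, all constants are independent of $J$ and of $\zeta\in\mathcal K$.}

\begin{lemma}\label{lem:space}
We have $\cE\phi_n(y_n)=1$. Moreover, uniformly in $m$ and $n$:
\begin{itemize}
\item[(i)] $|\cE\phi_m(y_n)|\le C/R_m$ if $t_m=t_n$ and $m\ne n$;
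\item[(ii)] $\cT_{\phi_m}(y_n)\le Ce^{-2\theta\Xi_n}$ if $t_m\ne t_n$, or if $t_m=t_n$ and $x_m<x_n$.
\end{itemize}
\end{lemma}

\begin{proof}
With $x'=x-x_m$ and $s=t-t_m$, the definition gives
\[
\cE\phi_m(x,t)=\int\omega_m(\eta)e^{i(x'\eta-s\eta^2)}\,\cE\tilde g_{t_m}(x'-2s\eta,t)\,d\eta.
\]
This equals $1$ at $y_m$.

Let $t=t_m$ and $|x'|\ge1/R_m$. Then $N|x'|\ge N^{1/2}$ for $N\in\mathcal N_m$. Since $N^{1/5}\ge R_m^{\bar p}$, we get for $j\le2$
\[
|\partial_x^j\cE\phi_m(x,t)|\le C\max_{N\in\mathcal N_m}N^2e^{-N^{1/4}}e^{-c_*|x'|^{p_t}}\le Ce^{-R_m^{\bar p}-c_*|x'|^{p_t}}.
\]
This proves (i). It also proves the second case of (ii), because there $2\theta\Xi_n\le R_m^{\bar p}+c_*(x_n-x_m)^{p_t}$.

Let $t=1-t_m$ and $x\ge0$. On the support of $\omega_m$ we have $s\eta=-|\eta|$ and $|\eta|\ge x_m$, so $x'-2s\eta\ge x+|\eta|$. Hence, for $j\le2$,
\[
|\partial_x^j\cE\phi_m(x,t)|\le C\sup_\eta\jp\eta^2e^{-c_*(x+|\eta|)^{p_t}}\le Ce^{-c_*x^{p_t}}.
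\]
This proves the first case of (ii).
\end{proof}

\subsection{Control of the scattering data}
Set
\[
\Theta(\xi)=J^{-1}\jp\xi^{-1/J},\qquad\Omega(\xi)=\Theta(\xi)+\jp\xi^{-1},\qquad q_N(\xi)=\min\Big(\frac{\jp\xi}N,\frac N{\jp\xi}\Big).
\]
Then $\|\Omega\|_Y\le C$. The principal parts of $h$ and of $r_k-r_k^\circ$ will be, respectively,
\[
\tilde h=2\pi\sum_m\zeta_m\overline{e_{y_m}}\,\omega_m,\qquad\tilde r=\frac{i\xi}{2\mu}(\tilde h-\tilde h^\sharp).
\]
Both vanish for $|\xi|\le2^J$, and $\jp\xi|\tilde h|+|\tilde r|\le C/J$.

\begin{proposition}\label{prop:data}
For large $J$ and every $\zeta\in\mathcal K$, the function $f$ lies in the neighborhood of Lemma \ref{lem:pert}, and so is admissible. Moreover, for $k=1,2$,
\begin{gather}
\jp\xi|f|+|b_k|+|r_k|\le C\Omega,\qquad|h-\tilde h|\le CJ^{-1}\jp\xi^{-2},\label{data1}\\
\|G-G^\circ\|_X+\|r_k-r_k^\circ-\tilde r\|_Z\le C/J.\label{data2}
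\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on $h$.} Let $\chi_N=N^{-1}\chi(\pm\,\cdot/N)$. For all $j$ and $K$,
\[
|\partial^j(\chi_N*g_t-\chi_N)|\le C_{j,K}N^{-2}q_N^K.
\]
For $N/2\le|\xi|\le4N$ this follows from $\int g_t=1$ and the mean value theorem. Elsewhere it follows from the rapid decay of $g_t$. Since $N^{-1}\le(\jp\xi q_N)^{-1}$ and $\sum_{N\in\mathcal N_n}q_N\le C$, we obtain the bound on $h-\tilde h$.

We also have $|\partial^je_{y_n}|\le C(\jp\xi/q_N)^j$ for $N\in\mathcal N_n$, because $x_n\le N$. Therefore
\begin{equation}\label{phibound}
|\partial^j\phi_n|\le\frac CJ\jp\xi^{j-1}\sum_{N\in\mathcal N_n}q_N^3,\qquad j\le2.
\end{equation}
For these $N$ we have $q_N\le(N/\jp\xi)^{1/J}\le R_n^2\jp\xi^{-1/J}$ and $q_N\le\min(1,2^{-J}\jp\xi)$. We use each bound on one factor $q_N$ and sum the third factor. As $\sum\delta_nR_n^2<\infty$, this gives
\begin{equation}\label{hbound}
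|\partial^jh|\le C\jp\xi^{j-1}\Theta\,\min(1,2^{-J}\jp\xi),\qquad j\le2.
\end{equation}

\emph{Step 2: $\mathfrak d\le C/J$.} The two terms of $\mathfrak d$ that involve only $h$ are covered by \eqref{hbound}. Write $E_f-E_{f^\circ}=2i\kappa\,\cC g$, where
\[
g=\Im\big(h\overline{h^\sharp}+h\overline{f^{\circ\sharp}}+f^\circ\overline{h^\sharp}\big).
\]
By \eqref{hbound}, the rapid decay of $f^\circ$, and the inequality $2^{-J}\jp\xi^{-1}\le\Theta$, we have $|\partial^jg|\le C\jp\xi^{j-2}\Theta^2$ for $j\le2$. Hence
\[
\|\cC_+g\|_{C^1(I_0)}\le C(\|g\|_{C^2[-2,2]}+\|g\|_{L^1})\le CJ^{-2}.
\]
Let $F=(\xi+i)^2g$, so that $|F|\le C\Theta^2$ and $|F'|\le C\jp\xi\Theta^2$. Since $g$ is odd,
\[
(z+i)^2\cC g(z)=\cC F(z)-\frac1{2\pi i}\int\xi g\,d\xi.
\]
The last integral is $O(1/J)$, because $\int\Theta^2\jp\xi^{-1}=1/J$. We split the principal value in $\cC_+F(\xi)$ at $|\eta-\xi|=\frac1{2\jp\xi}$ and at $|\eta-\xi|=\frac{\jp\xi}2$. This gives
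\[
|\cC_+F(\xi)|\le C\Theta(\xi)^2(1+\log\jp\xi)+C\int\frac{\Theta^2}{\jp\eta}\,d\eta\le\frac CJ.
\]
The maximum principle extends this bound to $\Cp$. Thus $\mathfrak d\le C/J$, and Lemma \ref{lem:pert} applies for large $J$.

\emph{Step 3: the scattering data.} By \eqref{pert} and Step 1,
\[
b_k=b_k^\circ+\tilde r+O(\Omega/J),\qquad|b_k|\le C\Omega,\qquad|b_k-b_k^\circ|\le C/J.
\]
This completes \eqref{data1}. It also gives $|b_k|^2-|b_k^\circ|^2=O(\Omega/J)$, so $\|\log a_k-\log a_k^\circ\|_X\le C/J$ by \eqref{cauchy1}. These logarithms have bounded real parts. Hence $G-G^\circ$ and $1/a_k-1/a_k^\circ$ are $O(1/J)$ in $X$. Finally,
\[
r_k-r_k^\circ-\tilde r=b_k\Big(\frac1{a_k}-\frac1{a_k^\circ}\Big)+\tilde r\Big(\frac1{a_k^\circ}-1\Big)+O(\Omega/J).
\]
Since $a_k^\circ-1=O(\jp\xi^{-1})$, each term is $O(1/J)$ in $Z$, by \eqref{holder}.
\end{proof}

In particular $\|r_k\|_Y\le C$. So the constants in Lemma \ref{lem:stab} and in \eqref{tail} are uniform in $J$ and $\zeta$.

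\subsection{The samples at distant nodes}

\begin{proposition}\label{prop:far}
There is $n_0$, independent of $J$, such that for all large $J$,
\[
|w_f(y_n)-\zeta_n|\le\delta_n/2\qquad\text{for all }n>n_0\text{ and }\zeta\in\mathcal K.
\]
\end{proposition}

\begin{proof}
We have $\|A_k\|_X+\|B_k\|_X\le C$. Applying \eqref{cauchy1} to \eqref{AB} and to the definition of $a_k$, we get, uniformly in $y$,
\[
[A_k-1]_l+[B_k]_l+[G-1]_l\le C\sum_j\min(1,2^{j-l})\,\Omega(2^j)\le C2^{-l/J}.
\]
Hence $2^{-l}\int_{I_l}(|\Phi-1|+|\Psi|)\le C2^{-l/J}$. By \eqref{phibound},
\begin{equation}\label{almostlinear}
|\cL_y(\phi_m\zeta_m)-\zeta_m\cE\phi_m(y)|\le\frac{C\delta_m}J\sum_{N\in\mathcal N_m}\sum_lq_N(2^l)2^{-l/J}\le\frac{C\delta_m}J\sum_{N\in\mathcal N_m}N^{-1/J}\le\frac{C\delta_m}{R_m}.
\end{equation}
Now write $w_f(y_n)=\cL_{y_n}(f^\circ)+\sum_m\cL_{y_n}(\zeta_m\phi_m)$, and let $S_n=\{m:t_m=t_n,\ x_m\ge x_n\}$. For $m\in S_n$ we use \eqref{almostlinear}, Lemma \ref{lem:space} (i) and $\delta_m\le\delta_n$. For the other terms we use \eqref{tail}, with \eqref{basetail} and Lemma \ref{lem:space} (ii). The result is
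\[
|w_f(y_n)-\zeta_n|\le C\delta_n\sum_{m\in S_n}R_m^{-1}+Ce^{-2\theta\Xi_n}.
\]
The right side does not depend on $J$, and it is $o(\delta_n)$ as $n\to\infty$.
\end{proof}

\subsection{The sample at a fixed node}

\begin{proposition}\label{prop:near}
Fix $n$. Let $\gamma=\zeta_n/(2\mu)$, and put
\[
U_0=\cos(\sqrt\kappa|\gamma|),\qquad W_0=\gamma\,\frac{\sin(\sqrt\kappa|\gamma|)}{\sqrt\kappa|\gamma|},
\]
with $W_0=0$ if $\gamma=0$. As $J\to\infty$, uniformly in $\zeta\in\mathcal K$,
\begin{equation}\label{limit}
w_f(y_n)=U_0^2\,w^\circ(y_n)-\kappa W_0^2\,\overline{w^\circ(y_n)}+2U_0W_0\big(\mu-\nu^\circ(y_n)\big)+O(1/J).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $y=y_n$, and constants may depend on $n$. We build an approximate solution of \eqref{AB} from a high-frequency part and a low-frequency part.

\emph{Step 1: the other spikes average out.} Let $F$ satisfy $|F|+\jp\xi|F'|\le C$. We claim that, uniformly in $\xi$,
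\begin{equation}\label{osc}
\begin{aligned}
\frac1{2\pi}\int\tilde he_yF&=\zeta_n\int\omega_nF+O(1/J),\\
\cP(\tilde re_yF)(\xi)&=\gamma\int_{|\eta|>|\xi|}\omega_nF\,d\eta+O(1/J).
\end{aligned}
\end{equation}
The main terms come from the term $m=n$ of $\tilde h$. Every other term is $O(\delta_m)$ times an oscillatory integral. Either its amplitude is $\omega_mF$ with $m\ne n$, or its amplitude is $\omega_m^\sharp F$. The respective phases are
\[
(x_n\mp x_m)\eta-(t_n-t_m)\eta^2.
\]
The derivative of the phase is monotone. On the support of the amplitude it is bounded away from zero, uniformly in $m$. Indeed, if $t_m=t_n$, its modulus is at least $\min(d_n,x_n)$. If $t_m\ne t_n$, then $2|\eta|\ge2R_m^{J+1}\ge x_n+x_m+1$ for large $J$. The amplitude has total variation $O(1/J)$. One integration by parts therefore bounds the term by $C\delta_m/J$, and summing over $m$ gives \eqref{osc}.

\emph{Step 2: high frequencies.} Let $s(\xi)=\int_{|\eta|>|\xi|}\omega_n\in[0,1]$, and put
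\[
U=\cos(\sqrt\kappa|\gamma|s),\qquad W=\gamma\,\frac{\sin(\sqrt\kappa|\gamma|s)}{\sqrt\kappa|\gamma|}.
\]
Then $dW/ds=\gamma U$ and $dU/ds=-\kappa\bar\gamma W$, and $(U,W)=(U_0,W_0)$ for $|\xi|\le2^J$. The functions $U,W$, their squares and their conjugates satisfy the hypothesis of Step 1. Using \eqref{cauchy2}, \eqref{osc} and $\cP\bar g=-\overline{\cP g}$, we obtain
\begin{equation}\label{high}
\big\|U-1-\kappa\,\cC_+(\overline{\tilde re_y}\,W)\big\|_X+\big\|W-\cC_-(\tilde re_yU)\big\|_X\le C/J.
\end{equation}

\emph{Step 3: low frequencies and matching.} Let $\rho_k^\circ=r_k^\circ e_y$, and put
\[
A_k^*=U_0A_k^\circ-\kappa W_0\overline{B_k^\circ},\qquad B_k^*=U_0B_k^\circ+W_0\overline{A_k^\circ}.
\]
The equations \eqref{AB} for $\rho_k^\circ$ and their complex conjugates give
\begin{equation}\label{low}
A_k^*=U_0+\kappa\,\cC_+(\overline{\rho_k^\circ}B_k^*),\qquad B_k^*=W_0+\cC_-(\rho_k^\circ A_k^*).
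\end{equation}
Also $|A_k^*-U_0|+|B_k^*-W_0|\le C\jp\xi^{-1}$. Define the bounded functions
\[
\tilde A_k=A_k^*+U-U_0,\qquad\tilde B_k=B_k^*+W-W_0.
\]
They equal $A_k^*,B_k^*$ for $|\xi|\le2^J$, and they differ from $U,W$ by $O(\jp\xi^{-1})$. Together with \eqref{data2}, this shows that, up to errors $O(1/J)$ in $Z$,
\[
\rho_k\tilde A_k=\rho_k^\circ A_k^*+\tilde re_yU,\qquad\bar\rho_k\tilde B_k=\overline{\rho_k^\circ}B_k^*+\overline{\tilde re_y}\,W.
\]
By \eqref{cauchy1}, \eqref{high} and \eqref{low}, the pair $(\tilde A_k,\tilde B_k)$ solves \eqref{AB} for $\rho_k$ up to errors $O(1/J)$ in $X$. Lemma \ref{lem:stab} then gives
\begin{equation}\label{approx}
\|A_k-\tilde A_k\|_X+\|B_k-\tilde B_k\|_X\le C/J.
\end{equation}

\emph{Step 4: the value of $w_f$.} We use \eqref{diff} with $d=Gfe_y$. By \eqref{data1}, $|d|\le C\Omega/\jp\xi$. So, by \eqref{holder} and \eqref{approx}, replacing $A_k,B_k$ by $\tilde A_k,\tilde B_k$ costs $O(1/J)$. Let $d^\circ=G^\circ f^\circ e_y$. By Proposition \ref{prop:data} and the bound $G^\circ-1=O(\jp\xi^{-1})$, the function
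\[
d-d^\circ-\tilde he_y=\big((G-G^\circ)f+G^\circ(h-\tilde h)+(G^\circ-1)\tilde h\big)e_y
\]
is $O(1/J)$ in $L^1$. As in Step 3, we may replace $\tilde A_k,\tilde B_k$ by $A_k^*,B_k^*$ in the terms with $d^\circ$, and by $U,W$ in the terms with $\tilde h$. Using \eqref{osc}, we arrive at
\[
w_f(y)=\frac1{2\pi}\int\big(d^\circ A_1^*A_2^*-\kappa\overline{d^\circ}B_1^*B_2^*\big)+\int\omega_n\big(\zeta_nU^2-\kappa\bar\zeta_nW^2\big)+O(1/J).
\]
Expand the first term in $U_0$ and $W_0$. By \eqref{diff} and the definition of $\nu^\circ$, it equals
\[
U_0^2\,w^\circ(y)-\kappa W_0^2\,\overline{w^\circ(y)}-2U_0W_0\,\nu^\circ(y).
\]
The second term equals
\[
2\mu\int_0^1(\gamma U^2-\kappa\bar\gamma W^2)\,ds=2\mu\int_0^1\frac d{ds}(UW)\,ds=2\mu U_0W_0.
\]
This proves \eqref{limit}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We claim that for large $J$, every $\zeta\in\mathcal K$ and every $n$,
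\begin{equation}\label{outward}
|\zeta_n|=\delta_n\quad\Longrightarrow\quad\Re\big(\bar\zeta_n\,w_f(y_n)\big)>0.
\end{equation}
For $n>n_0$ this follows from Proposition \ref{prop:far}. Let $n\le n_0$. Since $\delta_n\le|\mu|$, we have $|\gamma|\le\frac12$. Thus $|U_0|^2+|W_0|^2\le\cosh1<2$, and
\[
2U_0W_0=\frac{\zeta_n}\mu\cdot\frac{\sin(2\sqrt\kappa|\gamma|)}{2\sqrt\kappa|\gamma|}.
\]
For either sign of $\kappa$, the last factor is at least $\sin1>\frac45$. By \eqref{limit}, \eqref{base} and \eqref{delta},
\[
\Re\big(\bar\zeta_n\,w_f(y_n)\big)\ge\Big(\frac45\cdot\frac13-\frac2{10}\Big)\delta_n^2-\frac{C_n}J=\frac{\delta_n^2}{15}-\frac{C_n}J.
\]
As $n_0$ does not depend on $J$, we can fix $J$ so large that \eqref{outward} holds for all $n$.

Let $\Pi_n$ be the nearest point projection of $\mathbb C$ onto the closed disc of radius $\delta_n$ centered at $0$. By Lemma \ref{lem:pert}, each $w_f(y_n)$ is continuous in $\zeta$. On $\mathcal K$ the $\ell^1$ topology is the product topology, so
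\[
\zeta\mapsto\big(\Pi_n(\zeta_n-w_f(y_n))\big)_{n\ge1}
\]
is a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $\zeta$.

Suppose that $w_f(y_n)\ne0$ for this $\zeta$ and some $n$. The fixed point equation then forces $|\zeta_n|=\delta_n$, and forces $w_f(y_n)$ to be a negative multiple of $\zeta_n$. This contradicts \eqref{outward}. Hence \eqref{goal} holds. By Theorem \ref{thm:IST} and Proposition \ref{prop:pair},
\[
u(x,t)=u[r_1](x-x_*,t),\qquad v(x,t)=u[r_2](x-x_*,t)
\]
are Schwartz solutions of \eqref{NLS} that satisfy \eqref{samples} and have different $L^2$ norms.
\end{proof}

\end{document}
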